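\documentclass{amsart}
\usepackage{amssymb,longtable}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\F{\mathbb F}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title[$\Q$-homology projective planes with $K\equiv0$]{$\Q$-homology projective planes with numerically trivial canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all singularity types of $\Q$-homology projective planes with quotient singularities and numerically trivial canonical class. There are exactly $207$, of which $31$ are the known Gorenstein types. The canonical index takes exactly the values $2,\dots,11,13,14,17,19$. The non-Gorenstein surfaces are finite in number.
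\end{abstract}

\maketitle

\section{Introduction}

By a \emph{$\Q$-homology projective plane} we mean a normal complex projective surface $S$ with quotient singularities and $b_2(S)=1$. The problem of classifying these surfaces \cite{Kollar} has three parts, according to the sign of $K_S$. When $-K_S$ is ample there is a classification by Keel and McKernan \cite{KM} and Lacini \cite{Lacini}. When $K_S$ is ample the problem is open. In this paper we treat the case $K_S\equiv0$, that of log Enriques surfaces of Picard number one. We denote by ${\bf L}$ the list of their singularity types, and by $I\ge2$ the \emph{index} of $S$, the least positive integer with $IK_S\sim0$.

Hwang, Keum and Ohashi \cite{HKO} showed that at most $31$ types in ${\bf L}$ are Gorenstein, and realized $29$ of them. Sch\"utt \cite{Schutt} proved that all $31$ occur, in one-dimensional families. In the non-Gorenstein case, Zhang \cite{Zhang} studied the singularities of log Enriques surfaces of prime index, Blache \cite{Blache} proved that $I\le21$, and Kudryavtsev \cite{Kud} classified two subclasses defined by discrepancies. Oguiso and Zhang \cite{OZ} found the seven types for which $S$ has no rational double point and the singularities of the canonical cover have rank $19$. Urz\'ua \cite{Urzua} constructed examples of index $2$ as degenerations of the Gorenstein ones. Here we find the whole list.

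A quotient singularity of index $k\ge2$ is the quotient of a rational double point, or of a smooth point $A_0$, by an action of $\mu_k$ which is free off the origin. We let $t\in\mu_k$ act on the $2$-form by $t$. By the classification of small subgroups of $GL_2(\C)$ \cite{Brieskorn}, there are four kinds.
\begin{itemize}
\item $A_{n-1}^a$: the quotient of $xy=z^n$ with weights $(a,n-a,1)$, where $a$ and $n-a$ are prime to $k$. For $k=2$ we write $K_n=A^1_{2n-1}=\frac1{4n}(1,2n-1)$.
\item $D_n^*$, $E_n^*$: the quotient $\C^2/(\Gamma\times\mu_k)$, where $\Gamma\subset SL_2(\C)$ has type $D_n$, $E_n$ and order prime to $k$.
\item $B_{2q-1}$, for $4\mid k$ and $q>1$ prime to $k$: the dihedral quotient of $xy=z^{2q}$. A generator exchanges the $x$- and $y$-axes, and $\mu_{k/2}$ has weights $(q,q,1)$.
\item $T_4$, for $k$ an odd multiple of $9$: the tetrahedral quotient of $D_4$.
\end{itemize}
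In the tables we omit the sign $\oplus$. An entry $(m,n|R)$ in a row labelled $Y,Z$ stands for $Y_m\oplus Z_n\oplus R$. Here $Y_m$ has index $I$, $Z_n$ has index $J$, and $R$, if present, is the type of the rational double points.

\begin{theorem}\label{main}
The list ${\bf L}$ has exactly $207$ members: the $31$ Gorenstein types, the $55$ types of Table \ref{two}, and the $121$ types of Table \ref{high}. In particular, the set of indices is $\{2,3,\dots,11,13,14,17,19\}$.
\end{theorem}

\begin{longtable}{|c|p{10.4cm}|}
\caption{The types $K_n\oplus R$ of index $2$}\label{two}\\
\hline $n$ & $R$\\ \hline
1 & $A_9$, $A_8A_1$, $A_7A_2$, $A_7A_1A_1$, $A_6A_2A_1$, $A_5A_4$, $A_5A_3A_1$, $A_5A_2A_2$, $3A_3$, $D_9$, $D_8A_1$, $D_6A_3$, $D_5A_4$, $E_8A_1$, $E_7A_2$, $E_6A_3$, $E_6A_2A_1$\\
2 & $A_8$, $A_7A_1$, $A_6A_2$, $A_5A_3$, $2A_4$, $A_4A_3A_1$, $D_8$, $D_7A_1$, $D_6A_2$, $D_6A_1A_1$, $D_4A_3A_1$, $E_8$, $E_7A_1$\\
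3 & $A_7$, $A_6A_1$, $A_5A_2$, $A_3A_2A_2$, $E_7$, $E_6A_1$\\
4 & $A_5A_1$, $A_4A_1A_1$, $2A_3$, $A_3A_2A_1$, $D_6$, $D_5A_1$, $E_6$\\
5 & $A_5$, $A_4A_1$, $D_5$\\
6 & $A_4$, $A_3A_1$, $2A_2$, $A_2A_1A_1$\\
7 & $A_2A_1$\\
8 & $A_2$, $2A_1$\\
9 & $A_1$\\
10 & $0$\\ \hline
\end{longtable}

\begin{longtable}{|c|l|p{8.3cm}|}
\caption{The types of index at least $3$}\label{high}\\
\hline $I,J$ & $Y,Z$ & Types\\ \hline
3,3 & $D^*,A^2$ & $(19,0)$, $(16,3)$, $(13,6)$, $(7,12)$, $(4,15)$, $(16,0|A_1)$, $(10,6|A_1)$, $(7,9|A_1)$, $(10,0|A_3)$, $(7,3|A_3)$, $(4,6|A_3)$, $(10,0|A_2A_1)$, $(7,0|A_4)$, $(4,0|D_5)$, $(4,0|D_4A_1)$\\
 & $D^*,D^*$ & $(7,12)$, $(10,6|A_1)$\\ \hline
4,4 & $A^3,A^3$ & $(17,1)$, $(13,5)$, $(9,9)$, $(9,1|A_2)$, $(5,5|A_2)$, $(5,1|A_3)$, $(1,1|A_4)$, $(1,1|D_4)$, $(1,1|A_3A_1)$\\
 & $B,A^3$ & $(17,1)$, $(13,5)$, $(13,1|A_1)$, $(5,9|A_1)$, $(5,5|A_2)$, $(5,1|A_2A_1)$\\
 & $B,B$ & $(9,9)$\\ \hline
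5,5 & $A^4,A^4$ & $(17,0)$, $(12,5)$, $(7,10)$, $(2,15)$, $(12,0|A_1)$, $(7,5|A_1)$, $(2,10|A_1)$, $(7,0|A_2)$, $(2,5|A_2)$, $(2,0|A_3)$, $(2,0|A_2A_1)$\\
 & $D^*,A^4$ & $(16,1)$, $(11,6)$, $(6,11)$, $(15,2)$, $(11,1|A_1)$, $(6,6|A_1)$, $(5,2|A_2)$\\
 & $E^*,A^4$ & $(7,10)$, $(7,5|A_1)$, $(7,0|A_2)$\\
 & $E^*,D^*$ & $(7,10)$, $(7,5|A_1)$, $(6,6|A_1)$\\ \hline
6,3 & $A^5,A^2$ & $(15,0)$, $(3,6)$, $(9,0|A_1)$, $(3,3|A_1)$, $(3,0|A_2)$, $(3,0|2A_1)$\\
 & $A^5,D^*$ & $(3,6)$\\ \hline
7,7 & $A^2,A^6$ & $(11,4)$, $(4,11)$\\
 & $A^6,A^6$ & $(14,1)$, $(7,8)$, $(0,15)$, $(7,1|A_1)$, $(0,8|A_1)$, $(0,1|A_2)$, $(0,1|2A_1)$\\
 & $D^*,A^6$ & $(12,3)$, $(5,10)$, $(14,1)$, $(7,1|A_1)$\\
 & $D^*,A^3$ & $(15,0)$, $(8,7)$\\
 & $E^*,A^6$ & $(6,9)$, $(7,8)$, $(8,7)$, $(7,1|A_1)$, $(8,0|A_1)$\\
 & $E^*,D^*$ & $(8,7)$\\
 & $E^*,E^*$ & $(8,7)$\\ \hline
8,4 & $A^7,A^3$ & $(11,1)$, $(3,5)$\\
 & $A^7,B$ & $(3,5)$\\
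8,8 & $B,A^7$ & $(13,1)$, $(5,9)$\\ \hline
9,3 & $A^8,A^2$ & $(11,0)$, $(2,3)$, $(2,0|A_1)$\\
9,9 & $T,A^8$ & $(4,9)$, $(4,0|A_1)$\\
 & $T,D^*$ & $(4,9)$\\ \hline
10,5 & $A^9,A^4$ & $(11,0)$, $(1,5)$, $(1,0|A_1)$\\
 & $A^9,D^*$ & $(1,5)$\\ \hline
11,11 & $A^{10},A^5$ & $(11,0)$, $(0,11)$, $(5,6)$, $(0,0|A_1)$\\
 & $A^{10},A^7$ & $(3,8)$\\
 & $D^*,A^9$ & $(7,4)$, $(9,2)$\\
 & $D^*,A^5$ & $(11,0)$\\
 & $E^*,A^7$ & $(8,3)$\\ \hline
13,13 & $A^{12},A^3$ & $(3,6)$, $(2,7)$\\
 & $A^{12},A^4$ & $(1,8)$\\
 & $E^*,A^{11}$ & $(7,2)$, $(8,1)$\\ \hline
14,7 & $A^9,A^6$ & $(5,1)$\\ \hline
17,17 & $A^8,A^{12}$ & $(0,5)$, $(1,4)$\\
 & $A^8,A^{10}$ & $(2,3)$\\ \hline
19,19 & $A^6,A^8$ & $(0,3)$, $(1,2)$\\ \hline
\end{longtable}

\begin{theorem}\label{structure}
A non-Gorenstein $\Q$-homology projective plane with $K\equiv0$ has exactly one non-Gorenstein point if $I=2$, and exactly two if $I\ge3$. Up to isomorphism there are only finitely many such surfaces.
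\end{theorem}

We outline the argument. The two Lefschetz formulas on the canonical cover give Theorem \ref{structure}, and leave $191$ candidates with $I\ge3$. The Gorenstein list gives $73$ candidates with $I=2$. Lattice theory removes $70$ and $18$ of these, respectively (Section \ref{bound}). Most of the remaining types are realized by the Torelli theorem (Section \ref{lattices}), and the others by explicit constructions (Section \ref{curves}).

\begin{remark}
We classify singularity types, and do not count the surfaces of each type. The Gorenstein types with ample canonical class, left open in \cite{HKO}, are not treated here.
\end{remark}

Root lattices and $\Z^n$ are negative definite. A root is a vector of square $-2$, and the norm of $x$ is $-x^2$. We use discriminant forms as in \cite{Nikulin}.

\section{The canonical cover}

Let $S$ be as in Theorem \ref{structure}. Let $X\to S$ be its canonical cover, with group $G=\la g\ra=\mu_I$ and $2$-form $\omega$. A cyclic group acting on an abelian surface has at least two independent invariants in $H^{1,1}$. So $X$ is a K3 surface with rational double points.

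Let $\Lambda$ be the K3 lattice of its minimal resolution, $\Phi\subset\Lambda$ the exceptional root lattice, and $W=\Phi^\perp$. Then $W^G$ is generated by an ample class $h$. The primitive closure of $\Phi$ has no roots outside $\Phi$. We write $R$ for the type of the rational double points of $S$. By \cite[Theorem 1.1]{HK}, a $\Q$-homology projective plane with more than four singular points is Gorenstein, so $S$ has at most four.

For $t\in G$ and $a$ prime to the order of $t$, put $u_a=\frac1{1-t^a}-\frac12$, so that $u_{-a}=-u_a$. Let $t$ have order $k\ge3$. Then the $u_a$ with $0<a<k/2$ are linearly independent over $\Q$ \cite{Okada}. In the holomorphic Lefschetz formula \cite{BFQ}, a fixed point on a hypersurface contributes $(1-\lambda)/\prod(1-\lambda_i)$, where $\lambda$ and $\lambda_i$ are the eigenvalues of the equation and of the coordinates. Multiplying by $1-t$, we obtain
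\begin{equation}\label{lef}
\sum_{x\in X^t}b_x=t^{-1}-t .
\end{equation}
By partial fractions, $b_x$ has the following values, according to the type of $x$ in $X/\la t\ra$:
\[
\begin{array}{c|c|c|c|c}
A^a_{n-1}&D_n^*&E_n^*&B_{2q-1}&T_4\ (k=9)\\ \hline
u_a+u_{n-a}&2u_2+u_{n-2}-u_1&u_2+u_3+u_{n-3}-u_1&2u_{k/2+1}&u_4-u_2
\end{array}
\]
The right side of \eqref{lef} has the following expansions:
\[
\begin{array}{c|c||c|c||c|c}
k&&k&&k&\\ \hline
3&-6u_1&9&u_4-u_1&15&(u_2+u_7-u_1-u_4)/2\\
4&-4u_1&10&u_3-u_1&16&(u_3+u_5-u_1-u_7)/2\\
5&u_2-3u_1&11&u_2+u_5-u_1-u_4&17&u_8-u_5-u_6-u_7\\
6&-2u_1&12&-(u_1+u_5)/2&18&(u_5+2u_7-u_1)/3\\
7&u_2+u_3-2u_1&13&u_3+u_4+u_5-u_1&19&u_6+u_8-u_4-u_5\\
8&-u_1-u_3&14&-u_3-u_5&20&-(u_3+u_7)/2
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\nu$ be the number of non-Gorenstein points. The group $G$ acts freely over their complement, and the permutation module of a non-free orbit contains no faithful character. Hence each faithful character has multiplicity $e(S)-\nu=3-\nu$ in $H^2(X,\C)$. The class $\omega$ gives $\nu\le2$. If $I=2$, the classes $\omega,\bar\omega$ give $\nu=1$.

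Let $I\ge3$. By \eqref{lef} some point has index $I$, and $e(X)\le24$ then gives $I\le22$. Take $t$ of order $4$ or of odd prime order. In the tables above no single $b_x$ equals $t^{-1}-t$, so $\nu=2$.

Finally, there are finitely many possibilities for the $G$-lattice $\Phi$, so the discriminant of $W$ is bounded. Each rational isotypic component of $W$ is definite or has rank one over $\Z[\mu_I]$. Thus there are finitely many triples $(\Lambda,g,\Phi)$. Each determines $\pm h$, and determines $\C\omega$ up to conjugation. The Torelli theorem gives finiteness.
\end{proof}

For $I\ge3$, call the two non-Gorenstein points $P$ and $Q$, with indices $I$ and $J\mid I$. Let $\Phi_P$ and $\Phi_Q$ be the root lattices of their covers. From $e(X)=I+1+I/J$ we get
\begin{equation}\label{noether}
\operatorname{rank}\Phi_P+\tfrac IJ\operatorname{rank}\Phi_Q+I\operatorname{rank}R=23-I-\tfrac IJ .
\end{equation}
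A \emph{candidate} is a type which satisfies \eqref{noether} and all equations \eqref{lef}, and in which $R$ has at most two summands.

\begin{lemma}\label{candidates}
For $I\ge9$ the candidates are the $30$ types in Table \ref{high}. For $3\le I\le8$ they arise from the pairs below by adding multiples of the local index to the subscripts of $A$, $B$, $D^*$, and choosing $R$ subject to \eqref{noether}.
\[
\begin{array}{c|l|c}
I&(P,Q)&\text{number}\\ \hline
3&(D_4^*,A_0^2),\ (D_4^*,D_6^*)&51\\
4&(A_1^3,A_1^3),\ (B_5,A_1^3),\ (B_5,B_5)&33\\
5&(A_2^4,A_0^4),\ (D_6^*,A_1^4),\ (D_5^*,A_2^4),\ (E_7^*,A_0^4),\ (E_6^*,D_6^*),\ (E_7^*,D_5^*)&35\\
6&(A_3^5,A_0^2),\ (A_3^5,D_6^*)\text{ with }J=3&8\\
7&(A_4^2,A_4^6),\ (A_0^6,A_1^6),\ (D_5^*,A_3^6),\ (D_7^*,A_1^6),\ (D_8^*,A_0^3),&27\\
 &(E_6^*,A_2^6),\ (E_7^*,A_1^6),\ (E_8^*,A_0^6),\ (E_8^*,D_7^*),\ (E_8^*,E_7^*)&\\
8&(A_3^7,A_1^3),\ (A_3^7,B_5)\text{ with }J=4;\ (B_5,A_1^7)\text{ with }J=8&7
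\end{array}
\]
\end{lemma}

\begin{proof}
Each $b_x$ has integer coefficients, so $I\ne12,15,16,18,20$. If $I=21$, then \eqref{noether} forces $J=21$ and two points of type $A$, and \eqref{lef} fails for $k=3$. If $I=22$, then $X$ is smooth, which is impossible at a point of even index.

If $I$ is prime or $4$, then $J=I$, and we compare coefficients in $b_P+b_Q=t^{-1}-t$. For instance, let $I=7$. For two points of type $A$ the four weights are $2,3,6,6$, which can be paired in two ways. For $D_n^*$ and a point with weights $a,b$ we get $\{n-2,a,b\}=\{3,5,6\}$. For $E_6^*$, $E_7^*$, $E_8^*$ the other point must contribute $-u_1-u_3$, $u_3-u_1$, $u_2-u_1$, respectively. Two points of type $D^*$ give no solution. The other values are read off in the same way.

Let $I=2p$ with $p=3,5,7$. Points of even index have type $A$. The equation for $k=p$ excludes $J=2$, and also $J=6$. If $J=10$ or $14$, the equation for $k=I$ makes two of the four weights opposite, which the equation for $k=p$ forbids. So $J=p$. Now $k=I$ determines $b_P$, and $k=p$ determines $2b_Q$.

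Let $I=8$. The equation for $k=4$ excludes $J=2$. If $J=4$, then $P$ has weights $5,7$ and $b_Q=-2u_1$. If $J=8$, all weights of $\mu_4$ equal $3$. Hence $b_P,b_Q\in\{-2u_1,\pm2u_3,u_3-u_1\}$, and the only solution is $-2u_3$, $u_3-u_1$.

Let $I=9$. If $J=3$, then $P$ has weights $4,8$ and $b_Q=-2u_1$. If $J=9$, the equation for $k=3$ requires a point $T_4$, or $D_n^*$ with $n\equiv1\pmod3$. The latter contradicts the equation for $k=9$. So $P=T_4$ and $b_Q=u_2-u_1$.
\end{proof}

\section{${\bf L}$ has at most $207$ members}\label{bound}

\begin{proposition}\label{upper}
The singularity type of $S$ appears in Table \ref{two} or Table \ref{high}.
\end{proposition}

Let $\ell$ be an odd prime. Diagonalize a rational quadratic form with squarefree entries, keep the entries divisible by $\ell$, and divide them by $\ell$. The resulting class in the Witt group of $\F_\ell$ is the \emph{residue} at $\ell$. It vanishes if and only if the form contains a unimodular $\Z_\ell$-lattice, and then every integral $\Z_\ell$-lattice lies in a unimodular one. The lattice $A_{n-1}$ has the residues of $\la n\ra$. This is a form of the $\epsilon$-invariant test of \cite{HK,HKO}.

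The local class group of $A^a_{n-1}$, $D_n^*$, $E_n^*$, $B_{2q-1}$ has order $kn$, $4k$, $(9-n)k$, $2k$, respectively. Let $1\ne G'\subset G$. A resolution of $X/G'$ has unimodular cohomology. Hence, up to sign and squares,
\begin{equation}\label{det}
\det H^2(X/G',\Q)=\text{the product of the orders of the local class groups}.
\end{equation}
Multiplying this quadratic space by $|G'|$ gives $W^{G'}\otimes\Q$. We also note that every isotypic component of $\Lambda\otimes\Z_\ell$ is unimodular for $\ell\nmid I$.

\subsection{Odd prime index}
Let $I=p$. Then $\Phi=\Phi_P\oplus\Phi_Q\oplus R^{\oplus p}$, and $G$ acts trivially on the first two summands. For a $G$-stable even overlattice $M$ of $\Phi$, put
\[
d=|\det(\Phi_P\oplus\Phi_Q\oplus R)|/[M^G:\Phi^G]^2 .
\]
We call $M$ \emph{admissible} if it has no roots outside $\Phi$ and, for every prime $\ell\ne p$,
\begin{enumerate}
\item[(a)] the $\ell$-part of $M^*/M$ is a cyclic $\Z[G]$-module;
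\item[(b)] its invariant part is the $\ell$-part of the discriminant form of $\la-pd\ra$.
\end{enumerate}
The primitive closure of $\Phi$ is admissible. Indeed, $W\otimes\Z_\ell\cong\Z_\ell[G]$, and $h^2=pd$ modulo squares by \eqref{det}.

These conditions are easy to test. The class $j$ of $A_{n-1}^*/A_{n-1}$ has minimal norm $j(n-j)/n$. The classes $v,s,c$ of $D_n$ have minimal norms $1,n/4,n/4$. The class $1$ of $E_6$ or $E_7$ has minimal norm $4/3$ or $3/2$. Suppose that $\ell$ is odd and the invariant $\ell$-part comes from a single summand $A_{n-1}$. Then (b) says that
\begin{equation}\label{legendre}
-pd/n\ \text{ (if it is $\Phi_P$ or $\Phi_Q$)}\quad\text{or}\quad -d/n\ \text{ (if it lies in $R$)}
\end{equation}
is a square modulo $\ell$. For $E_6$ one takes $n=-3$.

Let $R=2A_1$ with $p=3,5$, or let $R=A_3A_1$ or $D_4$ with $p=3$. Then the non-invariant $2$-part of $\Phi^*/\Phi$ is not cyclic, and each nonzero isotropic submodule of it contains the class of a root. This removes $15$ candidates.

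Let $p=3$. The class of $K_S$ is a nonzero isotropic vector in the $3$-part $(\Z/3)^2$ of the local class groups of $P$ and $Q$. So these two points together contribute no residue at $3$ to the resolution of $S$. By \eqref{det}, $R\oplus\la|\det R|\ra$ must have zero residue at $3$. This fails for $R=A_2$, $A_5$, $2A_2$, $A_3A_2$, and removes $10$ candidates.

The other $25$ are listed below, with the condition that fails for every overlattice without new roots.
\[
\begin{array}{c|l|c}
p&\text{candidates}&\text{fails}\\ \hline
3&D^*,A:\ (13,3|A_1),(4,12|A_1),(7,3|A_2A_1),(4,6|A_2A_1),&\text{(a) at }2\\
 &\qquad (4,3|A_4),(4,0|A_4A_1)&\\
3&D^*,D^*:\ (13,6),(10,9),(4,15),(7,9|A_1),(4,12|A_1),&\text{(a) at }2\\
 &\qquad (4,6|A_3),(4,6|A_2A_1)&\\
3&D^*,A:\ (10,9)&\text{(b) at }5\\
5&D^*,A:\ (6,1|A_2),(10,7),(5,7|A_1)&\text{(a) at }2\\
5&D^*,A:\ (10,2|A_1);\quad E^*,D^*:\ (6,11)&\text{(b) at }3\\
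5&D^*,A:\ (5,12)&\text{(b) at }13\\
7&D^*,A:\ (5,3|A_1),(8,0|A_1)&\text{(a) at }2\\
7&E^*,A:\ (6,2|A_1)&\text{(a) at }3\\
7&A,A:\ (4,4|A_1)&\text{(a) at }5\\
7&D^*,A:\ (7,8)&\text{(b) at }3
\end{array}
\]

\subsection{Composite index}
Let $I=4$, and write $\Phi_P=A_{2q_1-1}$, $\Phi_Q=A_{2q_2-1}$, $m=|\det R|$. Let $\alpha$ (resp.\ $\beta$) be the product of the $q_j$ at the points of type $A$ (resp.\ $B$). By \eqref{det} for $G$ and $\la g^2\ra$, the eigenspaces of $g$ on $W\otimes\Q$ for $1$ and $-1$ are $\la m\alpha\ra$ and $\la-m\beta\ra$. On the discriminant group of $A_{2q_j-1}$, $g$ acts by $1$ in type $A$ and by $-1$ in type $B$. So the forms
\begin{equation}\label{four}
\bigoplus_{\text{type }A}\la2q_j\ra\oplus R\oplus\la m\alpha\ra,\qquad
\bigoplus_{\text{type }B}\la2q_j\ra\oplus R\oplus\la-m\beta\ra
\end{equation}
have zero residue at all odd primes. Only the primes $3,5,7$ are involved, and exactly the $16$ candidates in Table \ref{high} pass.

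The same test removes $A_9^5\oplus A_3^2$ for $I=6$, where the invariant part has the residue of $\la10,30\ra$ at $5$. It also removes $B_5\oplus A_1^7\oplus A_1$ for $I=8$, where the $(-1)$-eigenspace has the residue of $\la6,-3\ra$ at $3$.

It remains to remove $A_3^7\oplus A_1^3\oplus A_1$ for $I=8$. The singularities are $\frac1{32}(1,19)$, $\frac18(1,5)$ and $A_1$. The sum of the local class groups is $\Z/32\oplus\Z/8\oplus\Z/2$. Up to sign, its linking form is $19x^2/32+5y^2/8+z^2/2$, and $K=K_S$ pairs with $(x,y,z)$ as $3x/8+y/4$.

The torsion subgroup $H$ of ${\rm Cl}(S)$ is isotropic, and $H^\perp/H$ is cyclic because $b_2(S)=1$. Since $K^\perp/\la K\ra$ is not cyclic, there is $\psi\in H\setminus\la K\ra$. On $K^\perp$ the form equals $z^2/2$, so $\psi$ is Cartier at the node. Its pull-back to $X$ is nonzero, and gives a proper even overlattice of $A_3\oplus2A_1$ in $\Lambda$. The only one is $D_5$, which has new roots. This is a contradiction.

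\subsection{Index two}\label{model}
We use a description of the Enriques involution that goes back to Allcock \cite{Allcock}. Let $N_+=II_{1,9}$ and $N_-=I_{2,10}$. Let $w\in N_-$ be characteristic, and let $N_-^{ev}$ be the even sublattice. With the form $q(x)=x^2/2$, the spaces
\[
\bar N_+=N_+/2N_+,\qquad \bar N_-=N_-^{ev}/(2N_-+\Z w)
\]
are split quadratic spaces of dimension $10$ over $\F_2$. For an isometry $\gamma\colon\bar N_-\to\bar N_+$, put
\[
\Lambda_\gamma=\{\tfrac12(x,y):x\in N_+,\ y\in N_-^{ev},\ \bar x=\gamma\bar y\}\subset(N_+\oplus N_-)(2)\otimes\Q .
\]
This is a K3 lattice, and $\iota=(1,-1)$ is an Enriques involution on it. Every involution of $\Lambda$ with invariant lattice $N_+(2)$ has this form \cite{Nikulin}.

A root whose two components lie in negative definite subspaces is either $(0,e)$ with $e^2=-1$, or $\frac12(x,y)$ with $x,y$ roots. In a definite even lattice, two roots that are congruent modulo $2$ agree up to sign. So within such subspaces $y$ determines $\pm x$.

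Let $R$ have rank $10-n$, and put $\hat R=A_{n-1}\oplus R\subset\Z^n\oplus R$. Consider embeddings $i\colon\hat R\to N_+$ and $j\colon\Z^n\oplus R\to N_-$, and an isometry $\gamma$ with $\bar i=\gamma\bar j$ on $\hat R$. Let $N$ and $N'$ be the primitive closures of the two images. A root of $N'$ outside the image of $j$ is called \emph{new}. We call $(i,j,\gamma)$ \emph{good} if
\begin{enumerate}
\item all vectors of norm $1$ in $N'$ lie in $j(\Z^n)$;
\item for no new root $y$ is $\gamma\bar y$ the class of a root of $N$.
\end{enumerate}
Equivalently, the roots of $\Lambda_\gamma$ in $(N\oplus N')\otimes\Q$ form just the obvious system $A_{2n-1}\oplus2R$. We put $U=\bar i(\hat R)$.

\begin{lemma}\label{good}
If $S$ has type $K_n\oplus R$, then there is a good triple.
\end{lemma}

\begin{proof}
On the resolution of $X$, the fixed curves $C_1,\dots,C_n$ of $g$ are the alternate curves of the chain $A_{2n-1}$, including both ends. The quotient is a Coble surface. Compose $g$ with the reflections in the $C_i$. The invariant lattice of the resulting involution is the Coble--Mukai lattice with its form doubled. This is $N_+(2)$ by \cite[Theorem 9.2.15]{DK}; see also \cite{Urzua}. So $\Lambda=\Lambda_\gamma$, and the components of the roots of $\Phi$ define $i$ and $j$.
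\end{proof}

In particular, $\hat R$ has at most four summands and embeds in $II_{1,9}$. So it belongs to the list of \cite{HKO}. Choosing a summand $A_{n-1}$, or $n=1$, so that $R$ has at most three summands gives $73$ candidates. The next lemma completes the proof of Proposition \ref{upper}.

\begin{lemma}
There is no good triple in the following $18$ cases.
\begin{enumerate}
\item $K_1\oplus A_4A_4A_1$, $K_2\oplus A_5A_2A_1$, $K_2\oplus E_6A_2$, $K_4\oplus3A_2$.
\item $K_1\oplus E_7A_1A_1$, $K_1\oplus D_7A_1A_1$, $K_1\oplus D_6A_2A_1$, $K_1\oplus D_5D_4$, $K_1\oplus D_5A_3A_1$, $K_2\oplus D_5A_3$, $K_2\oplus A_3A_3A_2$, $K_3\oplus A_5A_1A_1$, $K_3\oplus D_6A_1$, $K_3\oplus A_3A_3A_1$, $K_4\oplus D_4A_1A_1$, $K_5\oplus A_3A_1A_1$.
\item $K_1\oplus D_4D_4A_1$, $K_2\oplus2D_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ell=5$ in the first case and $\ell=3$ otherwise. Since $N^*/N$ is cyclic, $i(R)$ is not primitive at $\ell$. Nor is $j(R)$. This is clear for $3A_2$, since $N'^\perp$ has rank two. In the other cases, primitivity would make $N'^\perp$ equal to $\ell$ times a binary form that is isotropic modulo $\ell$. But that form would have determinant $2$, $1$, $1$ modulo squares, respectively.

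Hence the primitive closure of $2R$ in $\Lambda_\gamma$ has two independent glue classes of order $\ell$. Some nonzero combination vanishes on one of the summands of determinant divisible by $\ell$. Its minimal norm is less than $4$, so it is the class of a root.

(2) Let $\Delta$ be the $2$-torsion of $\hat R^*/\hat R$. It has dimension $2k+1$, with $k=1$ or $2$. Let $\Delta_0\subset\Delta$ consist of the classes mapped into $N$. Since $N^*/N$ is cyclic, $\dim\Delta_0\ge k$. By inspection $\Delta$ has no larger isotropic subspace, so $\dim\Delta_0=k$. Counting dimensions, we get
\[
U^\perp=\{\bar i(2\delta):\delta\in\Delta\}\cong\Delta/\Delta_0 .
\]
In every case $\Delta_0$ contains the class of a root $z\in\frac12R$. Its nonzero components in the summands of $R$ have norms $(\frac32,\frac12)$, $(1,1)$ or $(1,\frac12,\frac12)$.

We have $\bar j(2z)=0$. As $j(2z)$ is orthogonal to $j(\Z^n)$, it is not characteristic, so $j(z)\in N_-$. Thus $j(z)$ is a new root. The vector $u=\bar i(z)+\gamma\bar j(z)$ lies in $U^\perp$ and satisfies $q(u)=u\cdot\bar i(z)$. This is a linear condition on $U^\perp$. In each of the twelve cases its solutions are spanned by the classes $\bar i(2z')$, where $z'$ is a component of $z$. So $\gamma\bar j(z)$ is the class of a root of $N$, obtained from $z$ by changing the signs of some components.

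(3) We argue as in (2). Now $\Delta_0$ has three nonzero classes, all with roots $z\in\frac12R$, and $u$ depends linearly on the class. So we can choose $z$ such that $u$ has no component along the summand $A_1$ of $\hat R$. Then $u=0$ or $u=\bar i(2z')$, and we conclude as before.
\end{proof}

\section{Supporting examples from lattices}\label{lattices}

Let $h\in\Lambda$ with $h^2>0$, and let $\omega\perp h$ be a period. By the surjectivity of the period map and the Torelli theorem \cite[Chapter VIII]{BHPV}, they define a polarized K3 surface $X(h,\omega)$ with rational double points. Its root system consists of the roots orthogonal to $h$ and $\omega$. An isometry that preserves $h$ and $\C\omega$ induces an automorphism of $X(h,\omega)$, and the Weyl group induces the identity.

\begin{lemma}\label{free}
Let $\iota$ be an Enriques involution of $\Lambda$ with $\iota h=h$ and $\iota\omega=-\omega$. Then the induced involution of $X(h,\omega)$ fixes only singular points.
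\end{lemma}

\begin{proof}
Moving $\omega$ in the $(-1)$-eigenspace deforms the surface together with its involution, and on a very general member the involution is free. At a smooth fixed point the involution would be a reflection, and its fixed curve would persist under deformation.
\end{proof}

\subsection{Index two}
Given a good triple, take $h\in N^\perp$ and $\omega\in N'^\perp\otimes\C$. By Lemma \ref{free}, $X(h,\omega)/\iota$ is a $\Q$-homology projective plane with $K\equiv0$ of type $K_n\oplus R$.

\begin{proposition}
Every type in Table \ref{two} has a good triple.
\end{proposition}

\begin{proof}
Write $N_-=N_+\oplus\la w,e\ra$, with $w^2=0$, $w\cdot e=1$, $e^2=-1$. Let $a_1,\dots,a_{n-1}$ be the simple roots of $A_{n-1}$, and let $\phi\colon\hat R\to\Z$ be the coefficient of $a_1$. Given $i$, put $j(x)=i(x)+\phi(x)w$. The vectors $e+j(a_1+\dots+a_k)$, $0\le k<n$, extend $j$ to $\Z^n\oplus R$. Let $\gamma$ be the obvious isometry. Then $N'$ is the orthogonal sum of $\Z^n$ and the primitive closure of $i(R)$ in $N_+$. So the triple satisfies (1), and it is good if $i(R)$ is primitive.

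Deleting a vertex from the diagram $T_{2,3,7}$ of $N_+$ gives the primitive sublattices
\[
N=A_9,\ A_8A_1,\ A_6A_2A_1,\ A_5A_4,\ D_9,\ D_5A_4,\ E_8A_1,\ E_7A_2,\ E_6A_3 .
\]
Taking $\hat R=N$ gives $21$ types. Next, extend the diagram of one summand of $N$, delete another vertex of it, and let $A_{n-1}$ be the component of the added vertex. Then $R$ is a subdiagram of $N$, hence primitive. This gives $18$ more types. The remaining $16$ fall into three groups.

\smallskip
1) We compose $\gamma$ with the transvection $x\mapsto x+(x\cdot f)f$, where $f\in U^\perp$ and $q(f)=1$. In the following table $a,b,c$ are the roots of the summands $A_1$ of $\hat R$, and the $\epsilon_k$ are the coordinate vectors of a lattice $D_m$, where $D_3=A_3$.
\[
\begin{array}{l|c|l}
\text{types}&N&f\\ \hline
K_1\oplus A_5A_3A_1,\ K_4\oplus A_5A_1&E_6A_3&a+2\epsilon_1\\
K_1\oplus D_8A_1,\ K_2\oplus D_8&E_8A_1&a+2\epsilon_1\\
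K_2\oplus D_6A_1A_1,\text{ with }A_{n-1}\subset E_8&E_8A_1&a+b+c\\
K_1\oplus D_6A_3,\ K_2\oplus D_4A_3A_1,\ K_4\oplus2A_3&D_9&\epsilon_4+\dots+\epsilon_9
\end{array}
\]
In the last row, $\epsilon_1,\epsilon_2,\epsilon_3$ are the coordinates of a summand $A_3$ of $R$. Every new root $y$ has $y\cdot f$ odd. In the first three rows, $y+f$ is nonzero modulo $2$ in both summands of $N$. In the last row it has six odd coordinates. So it is not congruent to a root.

For $K_1\oplus3A_3$, use the product of the transvections of the last row attached to two of the summands. The image of each new root then has at least four odd coordinates.

For $K_1\oplus A_7A_2$ and $K_3\oplus A_7$, take $N=E_7A_2$. Then $U$ is nondegenerate of dimension $8$ and Arf invariant $1$, so $U^\perp$ is an anisotropic plane. Choose $f\in U^\perp$ different from $0$ and $\bar h$, where $h$ generates $N^\perp$. Its transvection moves every new root out of $\bar h^\perp=N/2N$.

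\smallskip
2) For $K_1\oplus A_7A_1A_1$ and $K_2\oplus A_7A_1$, take $N=E_8A_1$ with $A_{n-1}\subset E_8$. For $K_1\oplus A_5A_2A_2$, take $N=E_7A_2$. Keep $j$, and compose $i$ with the exchange of the two isomorphic summands of $\hat R$. The kernel of $\bar i$ does not change, so Witt's theorem provides a new $\gamma$.

In the first two cases, let $a$ be the root of $\hat R$ that now spans the summand $A_1$ of $N$. A new root either has odd product with $j(a)$, or is congruent to $j(x+a)$, where $x\in A_7$ has odd product with some root of $A_7$. In the third case, a new root $y$ is congruent to $3y\in j(\hat R)$, and $\gamma\bar y$ is nonzero in both summands of $N$. None of these classes comes from a root of $N$.

\smallskip
3) For $K_2\oplus2A_4$ and $K_1\oplus E_6A_2A_1$, glue $R$ to $\la5,5\ra$ and to $\la3,6\ra$, respectively, and add $\Z^n$. This gives a primitive $j$. Take any $i$. Both $\bar i$ and $\bar j$ are injective on $\hat R/2\hat R$, because its radical is spanned by a root. So Witt's theorem provides $\gamma$.
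\end{proof}

\begin{remark}
Moving $\omega$ in $j(\hat R)^\perp$ deforms a surface of type $K_n\oplus R$ to Gorenstein planes of type $\hat R$. By Table \ref{two}, the types so obtained are all $31$ except $2A_3\oplus3A_1$, $D_5\oplus D_4$ and $2D_4\oplus A_1$. Urz\'ua \cite{Urzua} asked which types have such degenerations, and noted that at least $27$ do.
\end{remark}

\subsection{Odd prime index}
We glue $\Phi$ to a cyclotomic lattice, in the manner of McMullen \cite{McMullen}. Six types are postponed to Section \ref{curves}:
\begin{itemize}
\item for $p=3$, the types with $R=A_2A_1$ and $R=D_4A_1$;
\item for $p=7$ and $p=11$, the two types with $\Phi\supset A_{11}$.
\end{itemize}
Each of the other types is determined, among the candidates, by its root lattices.

\begin{proposition}
The other $76$ types of odd prime index in Table \ref{high} occur.
\end{proposition}

\begin{proof}
\emph{Step 1: the lattice $M$.} Take $M=\Phi$, except in the following cases, where we adjoin the indicated classes. The entry after the bar is repeated in all $p$ copies of $R$.
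\[
\begin{array}{ll|ll|ll}
\multicolumn{2}{c|}{p=3}&\multicolumn{2}{c|}{p=5}&\multicolumn{2}{c}{p=7}\\ \hline
D_{16}A_3&(s,0)&A_7A_5|A_1&(0,3|1)&A_7A_1|A_1&(0,1|1)\\
D_4A_{15}&(v,4)&A_2A_5|A_2&(1,0|1)&D_{12}A_3&(s,2)\\
D_7D_{12}&(v,s)&A_2A_0|A_2A_1&(1,0|1,0)&D_{14}A_1&(s,1)\\
D_{16}A_0|A_1&(s,0|0)&D_{16}A_1&(s,0)&D_7A_1|A_1&(0,1|1)\\
D_{10}A_6|A_1&(s,0|1)&D_6A_{11}&(v,6)&D_8A_7&(s,4)\\
D_7A_9|A_1&(0,5|1)&D_{11}A_1|A_1&(v,1|1)&E_7A_1|A_1&(0,1|1)\\
D_{10}D_6|A_1&(s,0|1),&D_6A_6|A_1&(s,0|1)&A_0A_1|2A_1&(0,1|1,0)\\
&(c,s|0)&D_5A_2|A_2&(0,1|1)&&\\
D_{10}A_0|A_3&(v,0|2)&E_6D_6|A_1&(0,s|1)&&\\
D_7A_3|A_3&(s,0|1)&E_7A_5|A_1&(1,0|1)&&\\
D_4A_6|A_3&(v,0|2)&E_7D_{10}&(1,s)&&\\
D_4A_0|D_5&(v,0|v)&E_7D_5|A_1&(1,0|1)&&
\end{array}
\]
In the last case for $p=7$ we also adjoin the classes $(x,x)$ on $A_1^{\oplus7}\oplus A_1^{\oplus7}$, where $x$ runs through a cyclic $[7,3,4]$ code. All nonzero classes of $M/\Phi$ have minimal norm $4$, so there are no new roots.

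Let $\zeta=e^{2\pi i/p}$. In all cases $p\nmid\det\Phi$, the number $d$ is even, and
\[
M^*/M\cong\Z/d\oplus\Z[\zeta]/\delta .
\]
Here $\delta=|\det R|$, except that $\delta=2$ for $R=2A_1$. From Table \ref{high} one reads off the following three facts.
\begin{enumerate}
\item[(i)] The number \eqref{legendre} is a square modulo every odd prime $\ell\mid d$.
\item[(ii)] If $8\mid d$, the invariant $2$-part of $M^*/M$ is isometric to the discriminant form of $A_{n-1}$ with $n=8$ or $16$, and $pd/n\equiv-1\pmod8$.
\item[(iii)] The number $-d\delta$ is not a square modulo $p$.
\end{enumerate}
For (iii) it suffices to check $-|\det(\Phi_P\oplus\Phi_Q)|$, whose class does not change when a subscript is increased by $p$.

\smallskip
\emph{Step 2: the lattice $W$.} Since $\Q(\zeta)$ has class number one for $p\le19$, its real units take all signatures. Choose a real unit $\eta>0$ whose other conjugates are negative. Its residue modulo $1-\zeta$ has Legendre symbol equal to its norm $(-1)^{(p-3)/2}$. The real cyclotomic units represent all nonzero residues. So by (iii) we can multiply $\eta$ by the square of a real unit to get $\delta\eta\equiv d\pmod{1-\zeta}$.

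Hence there is $\theta=\bar\theta\in\Z[G]$ with $\theta(1)=d$ and $\theta(\zeta)=\delta\eta$. Let $W=\Z[G]$, with $x\cdot y$ the coefficient of the identity in $\theta x\bar y$. This lattice is even because $d$ is even. It has signature $(3,p-3)$, invariant part $\la pd\ra$, and the same discriminant module as $M$.

\smallskip
\emph{Step 3: gluing.} On $\Z[\zeta]/\delta$ the two discriminant forms are traces of hermitian forms of rank one. They are anti-isometric, since the norm is surjective on units at unramified primes. On the odd part of $\Z/d$ the forms are anti-isometric by (i). On the $2$-part they are so by (ii) if $8\mid d$. Otherwise the $2$-part has order $2$ or $4$. A form on such a cyclic group is determined by its signature modulo $8$, so Milgram's formula gives the anti-isometry. Thus $M$ and $W$ glue equivariantly to a K3 lattice.

\smallskip
\emph{Step 4: the quotient.} Let $h$ generate $W^G$, and let $\omega\in W\otimes\C$ be a $\zeta$-eigenvector. Then $G$ acts on $X=X(h,\omega)$, whose root system is $\Phi$. The group $H^2(X,\Z_p)=W\otimes\Z_p$ is free over $\Z_p[G]$, and there is no odd cohomology. By Smith theory and the Lefschetz formula, $X^G$ has total Betti number at most $2$ and Euler number $2$. So it is a pair of points or a unibranch rational curve $C$.

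Suppose the latter. Then $C$ is ample, and it contains every fixed singular point. In the resolution, $C$ meets each exceptional tree over these points once, transversally, on an end curve. For a tree of type $D$ or $E$ the central curve is fixed pointwise. Following the weights along an arm of length $l$, we see that a fixed curve can be attached to its end only if $p\mid l+1$. This does not happen for our types. So both trees are chains, and together with $C$ they form a chain of $(-2)$-curves. Such a chain is negative definite, contrary to the ampleness of $C$.

Hence $X/G$ has $K\equiv0$, index $p$, $b_2=1$, and the required root lattices.
\end{proof}

\subsection{Index four}

\begin{proposition}
The $13$ types of index $4$ in Table \ref{high} with $R=0$, $A_1$, $A_2$, $A_2A_1$ or $A_4$ occur.
\end{proposition}

\begin{proof}
We use the notation of \eqref{four}. We have $q_1+q_2+2\operatorname{rank}R=10$ and $m\in\{1,2,3,5,6\}$. Put $F=A_{q_1-1}\oplus A_{q_2-1}\oplus R\oplus R$. Let $\sigma$ exchange the two copies of $R$. On $A_{q_j-1}\subset\Z^{q_j}$, let it act by an involution of the coordinates with one fixed coordinate, multiplied by $-1$ in type $B$.

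\smallskip
\emph{The lattice $N_+$.} Let $F'$ have a basis $x,\sigma x$ with
\[
x^2=m(\alpha-\beta)/2,\qquad x\cdot\sigma x=m(\alpha+\beta)/2 .
\]
The number $(\alpha-\beta)/2$ is even exactly when $m$ is odd, so $F'$ is even. Since the forms \eqref{four} have no residues, $F\oplus F'$ has a $\sigma$-stable overlattice of odd index that is unimodular at all odd primes. If $m$ is odd, it is unimodular. If $m$ is even, its discriminant form is $\la-\frac12\ra^2\oplus\la\pm\frac12\ra^2$, and Milgram's formula gives the sign $+$. We then glue the two parts equivariantly. In both cases we get $N_+$ with an involution $\sigma$. The space $\bar N_+$ is free over $\F_2[\sigma]$ and contains $F/2F$.

\smallskip
\emph{The lattice $N_-$.} Every unit of $\Z/m$ is a norm from $\Z[i]/m$. So $R\otimes\Z[i]$ glues with $\la m\ra\otimes\Z[i]$ to a unimodular lattice, on which $g$ acts as $i$. Add $\Z^{q_1}\oplus\Z^{q_2}$. On it let $g$ fix the two distinguished coordinates and rotate each pair of exchanged coordinates by a right angle. This gives $N_-$, containing $F$. On $\bar N_-$ the map $g$ is an involution and $1+g$ has rank $5$. So $\bar N_-$ is also free, and it contains $F/2F$ equivariantly.

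\smallskip
\emph{The isometry $\gamma$.} We extend the identity of $F/2F$ to an equivariant isometry $\gamma$. Let $F_0$ be the sum of the summands of $F$ of odd determinant. The complements of $F_0/2F_0$ in $\bar N_\pm$ are free and have the same Arf invariant $\kappa$.

If $m$ is odd, each has a basis $s,\sigma s$ with $s\cdot\sigma s=1$ and $q(s)=\kappa$. If $m$ is even, let $r$ be the root of $A_1\subset R$. Each complement has a basis $r,\sigma r,s,\sigma s$ with $s\cdot r=1$ and $s\cdot\sigma r=0$. Adding $\sigma r$ to $s$ if necessary, we have $q(s)=0$, and then $s\cdot\sigma s=\kappa$. Matching these bases defines $\gamma$.

\smallskip
\emph{The quotient.} Now $(\sigma,g)$ acts on $\Lambda_\gamma$ with order $4$. Take an invariant $h\in F'$ and an eigenvector $\omega$ in $(\la m\ra\otimes\Z[i])\otimes\C$. The square of $(\sigma,g)$ differs from $\iota$ by two reflections in roots orthogonal to $h$ and $\omega$. By Lemma \ref{free}, the quotient of $X(h,\omega)$ has $K\equiv0$, index $4$ and $b_2=1$.

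By the description of roots in \S\ref{model}, the root system contains $A_{2q_1-1}\oplus A_{2q_2-1}\oplus4R$, and any further root joins the first two summands. That would leave only one non-Gorenstein point, contrary to Theorem \ref{structure}. Finally, the sign of $\sigma$ on $\Z/q_j$ shows that each point has the prescribed type $A$ or $B$.
\end{proof}

\section{Supporting examples from plane curves and abelian surfaces}\label{curves}

\subsection{Three quotients}
1) Let $A$ be the quotient of the quaternions by the Hurwitz order, with the complex structure given by right multiplication by a cube root of unity. The group $Q_8\times\mu_3$ acts irreducibly and without reflections. So the quotient has $b_2=1$ and index $3$. The three nonzero fixed points of $Q_8$ give a point $D_4$. By Proposition \ref{upper}, the type is $D_4^*\oplus A_0^2\oplus D_4\oplus A_1$.

2) The double cover $w^2=(x^2-1)(y^2-1)(x^2-y^2)$ of $\mathbb P^1\times\mathbb P^1$ has singularities $4D_4\oplus2A_1$. Its quotient by $(x,y,w)\mapsto(y,-x,iw)$ has index $4$ and type $2A_1^3\oplus D_4$.

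3) Let $\xi=e^{2\pi i/8}$ and $A=\C^2/\Z[\xi]$, where $\xi$ acts as $(\xi,-\xi)$. Let $\tau$ exchange the two coordinates. The maps $x\mapsto\xi x$ and $x\mapsto\tau x+(1+\xi+\xi^2+\xi^3)/2$ generate a group of order $16$ with irreducible linear part. The only reflections in the linear part are $\pm\tau$, and the corresponding maps have no fixed points. So the quotient has $b_2=1$, index $4$ and orbifold Euler number $0$, and its local groups are $2$-groups. By Proposition \ref{upper}, the type is $2A_1^3\oplus A_3\oplus A_1$.

\subsection{Plane curves}
The remaining $28$ types come from weighted plane curves. For four lines this is the construction used by Alexeev and Liu \cite{AL}. We use the following configurations.
\begin{enumerate}
\item[(I)] Four general lines $x,y,z,w$.
\item[(II)] A conic $C$, two tangents $A,B$, and a third line $N$ through $A\cap B$.
\item[(III)] The cuspidal cubic $C=\{(t,t^3)\}$, its flex tangent $F$, its cuspidal tangent $T$, the tangents $A,B$ at $t=\pm1$, the line $N$ through the cusp and $A\cap F$, and the conic $H$ with triple contact at $t=\pm1$.
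\item[(IV)] The nodal cubic $C=\{(t:t^2:(t-1)^3)\}$, the flex tangents $F,F'$ at $t=1,e^{2\pi i/3}$, the tangents $A,B,N$ at $t=-1,i,-1+i$, the line $T\colon x_1=0$, and the conic $H\colon x_1x_2=(\frac i2-1)(x_1-x_0)^2$. This conic is tangent to $F$ at the flex, to $T$ at the node, and to $N$ at the point $t=i/2$ of $C$.
\end{enumerate}

Each row of Table \ref{examples} gives weights to some curves of one configuration. A curve of weight $u$ gets coefficient $1-u/I$, and the resulting divisor $\Delta$ has degree $3$. Under crepant pull-back, blowing up a point where curves of weights $u_j$ have multiplicities $m_j$ gives a curve of weight $2I-\sum m_j(I-u_j)$.

First blow up minimally, until the total transform has only nodes. If the last exceptional curve over a point has weight $I$, we \emph{mark} it. Otherwise we denote it by the lower case letter of the line tangent to $C$ there, or by $o$ at the triple point of (II).

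At a crossing of curves $Y$ and $Z$, let $Y^aZ^b$ be the divisor of the monomial valuation with values $a,b$ on their equations. Its weight is $au_Y+bu_Z$. Next extract, by a minimal sequence of blow-ups, the divisors listed in the table, and mark them too. All of them have weight $I$. If $Y$ and $Z$ cross twice, we use only one of the crossings. The symbols $CC$ and $C^2C$ refer to the node of $C$.

\begin{longtable}{|c|c|l|l|l|}
\caption{Realization of the remaining $28$ types}\label{examples}\\
\hline $I$ & & Weights & Marked divisors & Type\\ \hline
3&III&$C1,F2,A1$&$A^2a$&$D_{10}^*A_0^2A_2A_1$\\
4&IV&$C2,F2,T3,N1,H4$&$Cn,NT$&$A_5^3A_1^3A_3$\\ \hline
6&I&$1,1,2,2$&$x^4w,y^4z,z^2w,zw^2$&$A_{15}^5A_0^2$\\
6&II&$C2,A3,B3,N2$&$Ca,Cb,No^2,CN^2$&$A_3^5A_6^2$\\
6&II&$C2,A3,B3,N2$&$Ca,Cb,No^2,C^2N$&$A_3^5D_6^*$\\
6&II&$C2,A3,B4,N1$&$Ca,Bo,CN^4$&$A_9^5A_0^2A_1$\\
6&IV&$C2,F3,A5,B4$&$Cf^2,C^2C$&$A_3^5A_3^2A_1$\\
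6&III&$C3,F3,T4,A2$&$Aa,AT$&$A_3^5A_0^2A_2$\\
6&III&$C2,A3,B3,H6$&$AB$&$A_3^5A_0^2A_1A_1$\\ \hline
7&I&$1,1,2,3$&$x^5z,y^5z,z^2w,xw^2$&$A_{11}^2A_4^6$\\
7&I&$1,1,2,3$&$x^6y,xz^3,xw^2,y^4w$&$A_4^2A_{11}^6$\\ \hline
8&I&$1,2,2,3$&$x^5w,yw^2,y^3z,yz^3$&$A_{11}^7A_1^3$\\
8&I&$1,2,2,3$&$x^5w,yw^2,x^2y^3,yz^3$&$B_5A_9^7$\\
8&II&$C2,A3,B5,N4$&$Cb,No,C^2N,Ca^3$&$A_3^7A_5^3$\\
8&II&$C2,A3,B5,N4$&$Cb,No,C^2N,A^2a$&$B_{13}A_1^7$\\
8&IV&$C4,F3,A7,B2$&$CC,Cf,B^2b$&$A_3^7B_5$\\ \hline
9&I&$1,2,3,3$&$y^3w,z^2w,zw^2,x^6z$&$A_{11}^8A_0^2$\\
9&I&$1,2,3,3$&$y^3w,z^2w,x^3w^2,x^6z$&$T_4A_9^8$\\
9&I&$1,2,3,3$&$y^3w,z^2w,x^3w^2,x^3z^2$&$T_4D_9^*$\\
9&IV&$C3,F4,F'5$&$Cf^2,Cf',C^2C$&$A_2^8A_3^2$\\
9&III&$C3,F5,A4$&$Cf,Aa$&$A_2^8A_0^2A_1$\\
9&III&$C3,F5,A4,N9$&$Cf,Aa$&$T_4A_0^8A_1$\\ \hline
10&I&$1,2,3,4$&$x^7z,z^2w,y^3w,yw^2$&$A_{11}^9A_0^4$\\
10&II&$C2,A5,B7,N4$&$Ca^2,Cb,No,C^3N$&$A_1^9A_5^4$\\
10&II&$C2,A5,B7,N4$&$Ca^2,Cb,No,CN^2$&$A_1^9D_5^*$\\
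10&III$'$&$C4,A5,B7,L8,N8$&$Ca$&$A_1^9A_0^4A_1$\\ \hline
11&I&$1,2,3,5$&$y^3w,z^2w,xw^2,x^8z$&$A_{11}^{10}A_0^5$\\
11&I&$1,2,3,5$&$y^4z,z^2w,x^6w,xw^2$&$A_0^{10}A_{11}^5$\\
14&I&$2,3,4,5$&$x^5z,xz^3,y^3w,zw^2$&$A_5^9A_1^6$\\ \hline
\end{longtable}

In (III$'$), $C$ is the cuspidal cubic, and $A,B$ are its tangents at nonzero $t_1,t_2$ with $5t_1^2+8t_1t_2+5t_2^2=0$. The line $L$ joins the two points of tangency. The line $N$ joins the cusp to the third point of $L\cap C$. The equation says that $N$ passes through $A\cap B$.

In every row, the number of marked curves equals the number of plane curves used. The unmarked components of the total transform form disjoint trees of smooth rational curves. Their self-intersections are given by adjunction:
\[
-Y^2\,u_Y=2I-\sum(I-u_Z),
\]
where $Z$ runs over the neighbours of $Y$. After contracting $(-1)$-curves, these trees are the resolution graphs of the singularities in the last column.

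For instance, in the last row the unmarked curves form two chains, with weights $(11,8,5,2,3,4,9)$ and $(10,6,8,10,12)$. These are $[2,2,2,4,2,3,2]$ and $[2,3,2,2,2]$, which resolve $A_5^9=\frac1{84}(1,65)$ and $A_1^6=\frac1{14}(1,9)$.

Contracting all unmarked components \cite{Artin} gives a rational projective surface of Picard number one with quotient singularities. Every curve with nonzero coefficient is contracted, and $K_{\mathbb P^2}+\Delta\equiv0$. So the canonical class of this surface is numerically trivial.

All types of Tables \ref{two} and \ref{high} are now realized. Together with Proposition \ref{upper} and the Gorenstein case \cite{HKO,Schutt}, this proves Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{AL} V. Alexeev and W. Liu, \emph{Open surfaces of small volume}, arXiv:1612.09116.
\bibitem{Allcock} D. Allcock, \emph{The period lattice for Enriques surfaces}, Math. Ann. 317 (2000).
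\bibitem{Artin} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. 84 (1962).
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{BFQ} P. Baum, W. Fulton and G. Quart, \emph{Lefschetz--Riemann--Roch for singular varieties}, Acta Math. 143 (1979).
\bibitem{Blache} R. Blache, \emph{The structure of l.c. surfaces of Kodaira dimension zero, I}, J. Algebraic Geom. 4 (1995).
\bibitem{Brieskorn} E. Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. 4 (1968).
\bibitem{DK} I. Dolgachev and S. Kond\=o, \emph{Enriques surfaces II}, Springer.
\bibitem{HK} D. Hwang and J. Keum, \emph{The maximum number of singular points on rational homology projective planes}, J. Algebraic Geom. 20 (2011).
\bibitem{HKO} D. Hwang, J. Keum and H. Ohashi, \emph{Gorenstein $\Q$-homology projective planes}, arXiv:1502.02104.
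\bibitem{KM} S. Keel and J. McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999).
\bibitem{Kollar} J. Koll\'ar, \emph{Is there a topological Bogomolov--Miyaoka--Yau inequality?}, Pure Appl. Math. Q. 4 (2008).
\bibitem{Kud} S. Kudryavtsev, \emph{Classification of log Enriques surfaces with $\delta=2$} and \emph{with $\delta=1$}, arXiv:math/0204083 and arXiv:math/0207270.
\bibitem{Lacini} J. Lacini, \emph{On rank one log del Pezzo surfaces in characteristic different from two and three}, Adv. Math. 442 (2024).
\bibitem{McMullen} C. McMullen, \emph{K3 surfaces, entropy and glue}, J. Reine Angew. Math. 658 (2011).
\bibitem{Nikulin} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem{OZ} K. Oguiso and D.-Q. Zhang, \emph{On the complete classification of extremal log Enriques surfaces}, arXiv:math/9906005.
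\bibitem{Okada} T. Okada, \emph{On an extension of a theorem of S. Chowla}, Acta Arith. 38 (1981).
\bibitem{Schutt} M. Sch\"utt, \emph{Moduli of Gorenstein $\Q$-homology projective planes}, arXiv:1505.04163.
\bibitem{Urzua} G. Urz\'ua, \emph{The Coble--Mukai lattice from $\Q$-Gorenstein deformations}, arXiv:2308.05625.
\bibitem{Zhang} D.-Q. Zhang, \emph{Logarithmic Enriques surfaces}, I and II, J. Math. Kyoto Univ. 31 (1991) and 33 (1993).
\end{thebibliography}

\end{document}
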